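\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\Sp}{\mathcal{S}}
\newcommand{\sSp}{\mathcal{P}(\Delta)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Weak Units Suffice in Dimension Four}
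\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Simpson's semistrictification conjecture in dimension four: every
weak $4$-category, and in particular every homotopy $4$-type, is equivalent to
one where associativity and interchange hold strictly and only the identity
$1$-cells and $2$-cells are weak. We deduce this from a three-dimensional
pasting theorem, which in turn holds because the rewriting of planar string
diagrams is governed by a nonpositively curved cube complex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The compositions in a higher category obey three kinds of laws: associativity,
interchange, and unitality. In a strict $n$-category these are equations, while
in a weak $n$-category they hold up to a coherent system of higher cells. Every
weak $2$-category is equivalent to a strict one, but this fails from dimension
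three onwards. The Eckmann--Hilton argument forces the endomorphisms of an
identity $1$-cell in a strict $3$-category to commute on the nose, so that not
even the $3$-type of $S^2$ has a strict model~\cite{Sim}. One therefore asks how
little weakness has to be retained. In dimension three, Gordon, Power and
Street~\cite{GPS} showed that it is enough to weaken interchange.

The Eckmann--Hilton argument also uses the unit laws. In 1998, after finding
that a strictification theorem of Kapranov and Voevodsky~\cite{KV} could not be
correct, Simpson~\cite{Sim} conjectured that these are the only obstacle:
\begin{center}
\emph{every weak $n$-category is equivalent to one with\\
strict associativity, strict interchange, and weak units.}
\end{center}
The semistrict objects are defined by iterated enrichment, just like strict
$n$-categories, but with semicategories in place of categories; having weak
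units is then a property. Joyal and Kock~\cite{JK} established the conjecture
for simply connected $3$-types. In higher dimensions there are results where
only a restricted class of composites is made strict (see
\S\ref{subsec:related}). Here we prove the displayed statement for $n=4$,
without restricting either the weak $4$-category or the compositions.

The strategy is to approximate a weak $4$-category $\C$ by a strict
$3$-category that is built by freely adjoining cells, none of which has an
identity as its source or target. The $4$-cells can then be borrowed from $\C$,
since equations between them need no further coherence. The difficulty lies in
constructing a functor to $\C$: we must know that our $3$-category is free not
only among strict $3$-categories, but also among weak ones. Moreover, since the
semistrict model is to be closed under horizontal composition, we cannot avoid
$3$-cells whose source is a horizontal composite of $2$-cells, pinched at a
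point and so not a disc.

We think of $2$-cells as planar string diagrams and of the generating $3$-cells
as rules for rewriting them. Any $k$ rewrites that can be performed
simultaneously span a $k$-cube, and the weak $3$-cells are computed by the
resulting cube complex. The reason these have no higher homotopy is a fact of
plane geometry:
\begin{center}
\emph{rewrites that are pairwise independent are jointly independent.}
\end{center}
This is Gromov's criterion for the cube complex to be nonpositively curved.

\subsection{Overview of Results}

\subsubsection*{Rewriting}
In a free $2$-category, call a $1$-cell \emph{solid} if it is a nonempty path,
and a $2$-cell \emph{solid} if its string diagram has a node and every wire
meets a node. A polygraph of dimension at most $3$ is \emph{solid} if the
sources and targets of its generators of dimension $2$ and $3$ are solid. In
\S\ref{sec:cubes} we attach a directed cube complex to such a polygraph and
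prove that it is nonpositively curved (Theorem~\ref{thm:npc}). We also show that
the $\infty$-category generated by a nonpositively curved directed cube complex
is an ordinary category (Proposition~\ref{propn:cubecat}).

\subsubsection*{Pasting}
In \S\ref{sec:pasting} we express the attachment of top-dimensional cells to a
weak higher category in terms of these complexes, and obtain:
\begin{thm*}
The $(\infty,3)$-category freely generated by a solid $3$-polygraph is the
strict $3$-category freely generated by it.
\end{thm*}

\subsubsection*{Weak Units}
In \S\ref{sec:units} we give the definition of weak units and prove our main
result (Theorem~\ref{thm:main}):
\begin{thm*}
For every weak $4$-category $\C$ there is a strict $4$-semicategory $X$ with
weak units and an equivalence from $X$ to $\C$. We can take $X$ to have strict
identity cells in dimensions $3$ and $4$.
\end{thm*}
\noindent
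An equivalence is a coherent map of non-unital structures that is essentially
surjective in each dimension and bijective on $4$-cells. We check that it
exhibits $\C$ by a universal property that depends only on $X$, so that no
information is lost (Proposition~\ref{propn:recover}).

Simpson also predicted that inverting the equivalences between semistrict
objects yields the homotopy category of weak $n$-categories. We prove the
existence of semistrict models, and do not address this finer statement about
morphisms. We make no claim for $n\geq 5$.

\subsection{Related Work}\label{subsec:related}

\subsubsection*{Weak Units}
Kock~\cite{Koc} introduced fair categories as a framework for the conjecture.
The result closest to ours is that of Joyal and Kock~\cite{JK}, who realize
every braided monoidal category as the endomorphisms of a weak unit in an
otherwise strict monoidal $2$-category. Their use of planar diagrams with
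nonempty boundary is a precursor of our construction.

The idea of attacking the conjecture through polygraphs that avoid identities is
due to Henry~\cite{Hen19}. In \cite{Hen18} he models all homotopy types by
weakly unital $\infty$-groupoids where the \emph{regular} composites, those
shaped like balls, are strict. Chanavat and Hadzihasanovic~\cite{CH} prove a
theorem of this kind for their diagrammatic $(\infty,n)$-categories. These
results hold in all dimensions, but the horizontal composite of two $2$-cells is
not among their strict operations. We follow Simpson's definition, where any two
composable cells of the same dimension have a composite. The non-unital
$\infty$-categories of \cite{Hen19} also have whiskering operations, and we do
not treat that variant.

\subsubsection*{Pasting Theorems}
Power's $2$-categorical pasting theorem~\cite{Pow} was extended to
$(\infty,2)$-categories by Hackney, Ozornova, Riehl and Rovelli~\cite{HORR}.
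Campion~\cite{Cam} proved a pasting theorem in all dimensions under a
loop-freeness hypothesis, and Chanavat~\cite{Cha} extended it to a class that
includes the regular $3$-polygraphs. We need both loops and non-regular
generators, and our proof does not use these results.

\subsubsection*{Cube Complexes}
For the rewriting of words, our cube complex is the Squier complex, which
Farley~\cite{Far} showed to be nonpositively curved. Directed paths in
nonpositively curved cube complexes have been studied by Goubault and
Mimram~\cite{GM}, and Proposition~\ref{propn:cubecat} is an
$\infty$-categorical statement in the same spirit.

\section{Rewriting and Cube Complexes}\label{sec:cubes}

\subsection{Directed Cube Complexes}\label{subsec:cubes}

Let $\Sp$ denote the $\infty$-category of spaces, $\sSp$ that of simplicial
spaces, and $\Seg\subseteq\sSp$ that of Segal spaces, with no completeness
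condition. We regard simplicial sets as levelwise discrete simplicial spaces.
The localization $L\colon\sSp\to\Seg$ preserves finite products
\cite[Theorem 7.1]{Rez} and inverts inner anodyne maps \cite[Lemma 3.5]{JT}.

\begin{defn}
A \emph{directed cube complex} is a cube complex whose cubes are identified with
powers $[0,1]^S$ in such a way that the face inclusions insert constant
coordinates, and so never reverse a direction. Different faces of one cube may
be glued together. Its \emph{triangulation} is the simplicial set obtained by
using $(\Delta^1)^S$ in place of $[0,1]^S$. It is \emph{nonpositively curved} if
the link of every vertex is a simplicial complex in which every finite set of
pairwise adjacent vertices spans a simplex.
\end{defn}

Our aim in this subsection is the following result.

\begin{propn}\label{propn:cubecat}
If $K$ is the triangulation of a nonpositively curved directed cube complex,
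then $LK$ is the nerve of an ordinary category.
\end{propn}

\begin{lemma}\label{lem:join}
If $M$ is a weakly contractible simplicial set, then the inclusion
\[ (\Delta^0\star M)\cup_M(M\star\Delta^0)\longrightarrow
   \Delta^0\star M\star\Delta^0 \]
is inner anodyne.
\end{lemma}
\begin{proof}
For a monomorphism $i\colon A\to B$, let $j(i)$ be the inclusion into
$\Delta^0\star B\star\Delta^0$ of the union of $\Delta^0\star B$,
$B\star\Delta^0$ and $\Delta^0\star A\star\Delta^0$. The maps $i$ for which
$j(i)$ is inner anodyne are closed under pushouts, transfinite composites and
retracts. They include all horn inclusions, since $j$ takes
$\Lambda^m_k\to\Delta^m$ to $\Lambda^{m+2}_{k+1}\to\Delta^{m+2}$. Hence they
include the anodyne map $\{z\}\to M$, for any vertex $z$. The source of
$j(\{z\}\to M)$ is obtained from the source in the statement by filling a single
horn $\Lambda^2_1$.
\end{proof}

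We will use some standard properties of a simply connected, nonpositively curved
cube complex. They can be found in \cite{Sag,Che,NR}; see \cite[Appendix B]{Lea}
for complexes of unbounded dimension. We write $\Sep(a,b)$ for the set of
hyperplanes that separate two vertices $a$ and $b$.
\begin{enumerate}[(C1)]
\item Every hyperplane is embedded and cuts the complex into two halves. A
shortest edge path from $a$ to $b$ crosses each hyperplane in $\Sep(a,b)$ once,
and no others.
\item For vertices $a,x,y$ there is a vertex $m$, their median, with
$\Sep(a,m)=\Sep(a,x)\cap\Sep(a,y)$.
\item The edges at $a$ that are dual to hyperplanes in $\Sep(a,b)$ span a unique
cube.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{propn:cubecat}]
We may assume that the complex is connected. Let $\pi$ be its fundamental group,
and $\widetilde K$ the triangulation of its universal cover. Opposite edges of a
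square point the same way, so all the edges dual to a hyperplane of the cover
point into the same half.

Write $a\leq b$ if there is a directed edge path from $a$ to $b$. By (C1), this
holds if and only if every hyperplane in $\Sep(a,b)$ points towards $b$. We thus
get a partial order $\Pi$ on the vertices of the cover. The map
$x\mapsto\Sep(a,x)$ identifies an interval $[a,b]$ with a subposet of the power
set of $\Sep(a,b)$, which is closed under intersections by (C2).

Call a pair $a\leq b$ \emph{short} if $a$ and $b$ are the first and last
vertices of a cube, and \emph{long} otherwise. For a short pair this cube is
unique, and its vertices exhaust $[a,b]$. Hence $\widetilde K$ is the simplicial
subset of the nerve $N\Pi$ that consists of the chains whose endpoints form a
short pair.

Suppose $a<b$ is long, and let $M$ be the nerve of the open interval $(a,b)$.
Let $c$ be the last vertex of the cube in (C3), so that $a<c<b$. For
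$x\in(a,b)$ let $m(x)$ be the median of $a,x,c$. The first edge of a directed
path from $a$ to $x$ belongs to the cube, so $m(x)>a$. The map $m$ is monotone
and satisfies $x\geq m(x)\leq c$. Therefore $M$ is weakly contractible.

We can build $N\Pi$ from $\widetilde K$ by adding all the chains from $a$ to $b$
for each long pair $a<b$, in order of increasing $|\Sep(a,b)|$. Each such step
is a pushout of the map in Lemma~\ref{lem:join}, so $L$ inverts
$\widetilde K\to N\Pi$. The group $\pi$ acts freely on vertices, and hence on
both simplicial sets. The quotients are thus colimits in $\sSp$, and $L$ also
inverts $K\to N\Pi/\pi$. Finally, $N\Pi/\pi$ is the nerve of a category: as the
action is free, a string of composable orbits of arrows lifts to a unique orbit
of chains.
\end{proof}

\subsection{String Diagrams}\label{subsec:strings}

A $0$-polygraph is a set. An \emph{$n$-polygraph} $P$ consists of an
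$(n-1)$-polygraph $P_{<n}$ and a set $P_n$ of generators $r$, each with a source
$r^0$ and a target $r^1$, which are parallel $(n-1)$-cells of the strict
$(n-1)$-category $F(P_{<n})$. The strict $n$-category $F(P)$ is obtained by
freely adjoining these generators. In particular, the $1$-cells of $F(P)$ are
paths in a graph.

In this subsection $P$ is a $2$-polygraph whose generating $2$-cells have
nonempty paths as sources and targets. We recall the description of $F(P)$ by
string diagrams \cite{JS,Pow}, and the left-to-right order on their wires
(cf.~\cite{KR}), in a purely combinatorial form.

\begin{defn}
Let $u$ and $v$ be parallel paths. A \emph{network} from $u$ to $v$ has a finite
set of \emph{nodes}, each labelled by a generator $r\in P_2$. Such a node has an
\emph{input} for each letter of $r^0$ and an \emph{output} for each letter of
$r^1$. In addition, we are given a label-preserving bijection
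\[ \{\text{letters of }u\}\amalg\{\text{outputs}\}\;\cong\;
   \{\text{inputs}\}\amalg\{\text{letters of }v\}, \]
whose pairs are called \emph{wires} and are directed from the left-hand side to
the right-hand side.

A \emph{firing order} is an enumeration of the nodes for which the following
procedure succeeds. We begin with the list of the wires that start at $u$. For
each node in turn, its incoming wires must occur in order as consecutive entries
of the list, and we replace them by its outgoing wires. The final list must be
that of the wires that end at $v$. A \emph{diagram} is a network that admits a
firing order.
\end{defn}

A diagram has no directed cycles, so directed paths define a partial order on
its nodes. It also has no non-trivial automorphisms: every node has an incoming
wire, so an automorphism fixes the nodes one after another along a firing order.

\begin{lemma}\label{lem:diagrams}\
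\begin{enumerate}[(i)]
\item Every linear extension of the order on the nodes of a diagram is a firing
order. The list $c(U)$ reached after firing a downward closed set $U$ depends
only on $U$.
\item The $2$-cells $u\to v$ of $F(P)$ correspond bijectively to the isomorphism
classes of diagrams from $u$ to $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $y,z$ are consecutive in a firing order and are not joined by a wire.
After $y$ is fired, the outgoing wires of $y$ and the incoming wires of $z$ form
disjoint nonempty blocks of the list. One block is therefore to the left of the
other, and firing $z$ before $y$ is possible and leads to the same list. Any two
linear extensions of a finite poset are related by such transpositions, which
gives (i).

A $2$-cell of $F(P)$ is a composable sequence of whiskered generators, up to
interchanging consecutive steps that act on disjoint subpaths~\cite{Str}. Such a
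sequence is the same as a diagram with a firing order, because the position of
each step is determined by its incoming wires. Interchanges correspond to the
transpositions above, so (ii) follows.
\end{proof}

We call the lists $c(U)$ \emph{cuts}. The wires in $c(U)$ are those that start
at $u$ or in $U$, and do not end in $U$. For distinct wires we write $e<e'$ if
some directed path begins with $e$ and ends with $e'$. We call two wires
\emph{incomparable} if they are distinct and neither $e<e'$ nor $e'<e$.

\begin{lemma}\label{lem:sides}\
\begin{enumerate}[(i)]
\item Two distinct wires of a diagram are incomparable if and only if they lie
in a common cut. Which of them is on the left does not depend on the cut.
\item If $e<e'$ and $b$ is incomparable with both $e$ and $e'$, then $b$ is on
the same side of $e$ as of $e'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $e<e'$ and $e'$ is in $c(U)$, then $e$ ends in $U$ and so is not in
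$c(U)$. If $e$ and $e'$ are incomparable, they both lie in $c(U)$ where $U$ is
the downward closure of the nodes at which they start. If they lie in both
$c(U)$ and $c(U')$, then they lie in $c(V)$ for every downward closed $V$ between
$U\cap U'$ and either $U$ or $U'$. Firing one node does not change the order of
the wires that remain, which proves the last claim.

(ii) The wire $b$ is incomparable with every wire on a path from $e$ to $e'$. We
may thus assume that $e$ enters and $e'$ leaves a node $z$. Let $U$ be the
downward closure of the strict predecessors of $z$ together with the node, if
any, at which $b$ starts. Then $z\notin U$, since otherwise $e<b$. Moreover, $b$
does not end in $U\cup\{z\}$, since otherwise $b$ would lie on a cycle or satisfy
$b<e'$. So $b$ and $e$ lie in $c(U)$, and $c(U\cup\{z\})$ arises from this list
by replacing a block that contains $e$ but not $b$ by a block that contains $e'$.
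\end{proof}

\subsection{The Rewriting Complex of a Solid Polygraph}\label{subsec:rewriting}

\begin{defn}
Every $0$-cell is \emph{solid}, and a $1$-cell is \emph{solid} if it is a
nonempty path. For $P$ as in \S\ref{subsec:strings}, a $2$-cell $u\to v$ of
$F(P)$ is \emph{solid} if its diagram has at least one node and has no wire that
runs directly from $u$ to $v$. A polygraph of dimension at most $3$ is
\emph{solid} if the source and target of every generator are solid.
\end{defn}

Generators of dimension at most $2$ are solid, the source and target of a solid
cell are solid, and any composite of two solid cells of the same dimension is
solid.

\begin{construction}\label{constr:Q}
Let $P$ be a solid $(n+1)$-polygraph, where $0\leq n\leq 2$. Let $P^\square$ be
the solid $n$-polygraph obtained from $P_{\leq n}$ by adding, for each
$r\in P_{n+1}$, an $n$-dimensional generator $x_r$ parallel to $r^0$ and $r^1$.
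An $n$-cell $G$ of $F(P^\square)$ is a point, a path, or a diagram. It has a
well-defined finite set $h(G)$ of \emph{holes}, meaning occurrences of the new
generators.

The \emph{rewriting complex} $Q(P)$ is the directed cube complex with a cube
$[0,1]^{h(G)}$ for each such $G$. If a hole is labelled $x_r$, then the face where
its coordinate equals $\eps\in\{0,1\}$ is the cube of the cell obtained by
substituting $r^\eps$ for that hole. The vertices of $Q(P)$ are the $n$-cells of
$F(P_{\leq n})$.
\end{construction}

\begin{thm}\label{thm:npc}
The rewriting complex of a solid polygraph of dimension $1$, $2$ or $3$ is
nonpositively curved.
\end{thm}

The only substantial case is dimension $3$, which we consider until the end of
Lemma~\ref{lem:triple}. Diagrams are now taken over $P^\square$.

\begin{defn}
An \emph{occurrence} in a diagram $H$ consists of a generator $r\in P_3$, an
element $\eps\in\{0,1\}$, and an injection from the nodes of $r^\eps$ to the
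nodes of $H$ that preserves the labels and the wires between nodes.

If $\A$ is a set of occurrences with disjoint images, we define a network $H/\A$
by contracting each image, together with these internal wires, to a node
labelled $x_r$. This makes sense because $r^\eps$ is solid, so that its remaining
inputs and outputs correspond bijectively to those of $x_r$. We say that $\A$ is
\emph{independent} if its members have disjoint images and $H/\A$ is a diagram.
\end{defn}

Substituting a diagram for a node of a diagram gives a diagram, so subsets of
independent sets are independent. If $H/\A$ is a diagram, then its wires are
wires of $H$, and for these wires we have:
\begin{enumerate}[(a)]
\item if $e<e'$ in $H$, then $e<e'$ in $H/\A$;
\item if $e$ is to the left of $e'$ in $H/\A$, then it is also to the left in $H$.
\end{enumerate}
Indeed, directed paths in $H$ contract to directed paths in $H/\A$, and cuts of
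$H/\A$ are cuts of $H$.

\begin{warning}
Disjointness does not imply independence. Take two adjacent strands, with nodes
$\alpha,\beta$ on the first and $\gamma,\delta$ on the second, in this order.
Either of $\{\alpha,\delta\}$ and $\{\beta,\gamma\}$ can be contracted, but
contracting both creates a cycle. This configuration appears in \cite{For}.
\end{warning}

\begin{lemma}\label{lem:pair}
Let $A$ and $B$ be disjoint occurrences in a diagram $G$ such that $G/A$ and
$G/B$ are diagrams. If $G/\{A,B\}$ has no directed cycle, then it is a diagram.
\end{lemma}
\begin{proof}
Choose a linear extension of the nodes of $G/\{A,B\}$, in which, say, $A$
precedes $B$. Let $U$ be the initial segment that ends with $A$, and let $U'$ be
obtained from $U$ by expanding $A$. Then $U$ is downward closed in $G/A$, and $U'$
is downward closed in both $G$ and $G/B$. The cut of $G/A$ at $U$ and the cut of
$G/B$ at $U'$ are both equal to the cut of $G$ at $U'$. We therefore get a firing
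order for $G/\{A,B\}$ by firing $U$ as in $G/A$, and then the other nodes as in
$G/B$.
\end{proof}

The next lemma is where planarity is used.

\begin{lemma}\label{lem:triple}
Three pairwise independent occurrences $A,B,C$ in a diagram $H$ are independent.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pair}, applied to $G=H/C$, it is enough to show that
$H/\{A,B,C\}$ has no directed cycle. Suppose it has one, which we may take to be
simple. If the cycle missed one of the three contracted nodes, it would be a
cycle in the quotient by the other two. So it meets all three, say in the cyclic
order $A,B,C$. Choose wires $c$, $a$ and $b$ on its arcs from $A$ to $B$, from
$B$ to $C$, and from $C$ to $A$, respectively. Then
\[ b<c<a \ \text{ in } H/\{A,B\}, \qquad\qquad a<b<c \ \text{ in } H/\{A,C\}. \]
By (a), a relation that holds in $H/A$ holds in both of these diagrams. It
follows that $a$ is incomparable with both $b$ and $c$ in $H/A$. On the other
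hand, $b<c$ in $H/A$. By Lemma~\ref{lem:sides}(ii), $a$ is on the same side of
$b$ as of $c$ in $H/A$, and by (b) this remains true in $H$.

The situation is cyclically symmetric. Hence in $H$ each of the wires $a,b,c$ is
either to the left of both the others or to the right of both the others. Two of
them must be of the same kind. Each of these two is then on the same side of the
other, which contradicts Lemma~\ref{lem:sides}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:npc}]
The link of a vertex $H$ has a simplex for each pair $(G,\eps)$, where $G$ is a
cell with at least one hole and $\eps\in\{0,1\}^{h(G)}$ is a way of filling the
holes that yields $H$. Its faces are given by filling only some of the holes.

In dimension $1$ the complex is a graph, and there is nothing to prove. In
dimension $2$, such a pair amounts to a nonempty set of subpaths of $H$, each
marked as some $r^\eps$, no two of which share an edge. As the subpaths are
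nonempty and the condition is pairwise, the link has the required form.

In dimension $3$, filling the holes of $G$ gives a diagram with a unique
isomorphism to $H$. The holes thus determine occurrences in $H$, which are
distinct because they are nonempty and disjoint. If $\A$ is the set of these,
then $G\cong H/\A$. Conversely, every nonempty independent set arises in this
way, so the link is the simplicial complex of independent sets.

It remains to show that pairwise independent occurrences $A_1,\dots,A_k$ in any
diagram $H$ are independent. For $k\geq 3$, Lemma~\ref{lem:triple} shows that
$A_2,\dots,A_k$ are pairwise independent in the diagram $H/A_1$. By induction on
$k$ they are independent there, which means that $H/\{A_1,\dots,A_k\}$ is a
diagram.
\end{proof}

\begin{remark}
It would not be enough to ask that the sources and targets of the generators are
not identities. If $w$ is a bare wire, then rules that act on $\alpha *_0 w$ and
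on $w *_0\beta$ can be applied to $\alpha *_0 w *_0\beta$ with their holes in
either order along $w$. This gives two squares with the same initial edges, so
the link is not a simplicial complex.
\end{remark}

\section{A Three-Dimensional Pasting Theorem}\label{sec:pasting}

\subsection{Iterated Enrichment}\label{subsec:enriched}

By a \emph{base} we mean a presentable cartesian closed $\infty$-category, and by
a \emph{morphism of bases} a left adjoint that preserves finite products. For a
base $\V$ we write $\Cat(\V)$ for the $\infty$-category of categorical algebras
in $\V$ in the sense of Gepner and Haugseng. These are $\V$-enriched
$\infty$-categories with a space of objects and no completeness condition. We
need the following facts, from \cite[\S\S4.3--4.4]{GH} and \cite{Hau23}.
\begin{enumerate}[(E1)]
\item $\Cat(\V)$ is again a base, and $\Cat(\Sp)\simeq\Seg$.
\item A morphism of bases $\V\to\V'$ functorially induces a morphism of bases
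$\Cat(\V)\to\Cat(\V')$, which keeps the objects and applies the given functor to
the hom objects. Its right adjoint is induced in the same way by the right
adjoint $\V'\to\V$.
\item For $v\in\V$ there is a categorical algebra $\Sigma v$, with two objects
and $v$ as the hom object from the first to the second. A map $\Sigma v\to\C$
amounts to two objects $x,y$ of $\C$ and a map $v\to\C(x,y)$.
\end{enumerate}
The universal property shows that $\Sigma$ preserves pushouts and commutes with
the functors in (E2).

We write $\Cat^n(\V)$ for the $n$-fold iterate, and $\Cat^n$ for $\Cat^n(\Sp)$.
This is the $\infty$-category of $n$-fold Segal spaces, whose complete objects
are the \emph{$(\infty,n)$-categories} \cite[\S7]{Hau15}. The constant functor
$\Sp\to\Seg$ induces a colimit-preserving inclusion $\Cat^n\to\Cat^{n+1}$, which
we suppress from the notation. We put $D_k:=\Sigma^k(*)$ and
$\partial D_k:=\Sigma^k(\emptyset)$, so that $\Map(D_k,\C)$ is the space of
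$k$-cells of $\C$.

\begin{defn}
An object of $\Cat^n$ is \emph{strict} if its space of $k$-cells is a set for
every $k$. A \emph{weak $n$-category} is an $(\infty,n)$-category in which the
space of $n$-cells with any given boundary is a set.
\end{defn}

By induction on $n$, the strict objects form a full subcategory that is
equivalent to the ordinary category of strict $n$-categories and strict
functors. It is for this reason that we do not impose completeness. Weak
$n$-categories in our sense agree with those of Tamsamani~\cite{Hau15}.

\subsection{Attaching Cells}

We can now state the pasting theorem precisely.

\begin{thm}\label{thm:pasting}
If $P$ is a solid $n$-polygraph with $n\leq 3$, then the square
\[
\begin{tikzcd}
\coprod_{P_n}\partial D_n \arrow{r}\arrow{d} & F(P_{<n})\arrow{d}\\
\coprod_{P_n} D_n \arrow{r} & F(P)
\end{tikzcd}
\]
is a pushout in $\Cat^n$.
\end{thm}

The idea is to attach the top-dimensional cells as edges of a simplicial space,
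where they cannot yet be composed in the new direction, and to apply $L$
afterwards.

\begin{proof}
For $n=0$, where $F(P_{<0})=\emptyset$, this says that a set is a coproduct of
points. Suppose the theorem holds for some $n\leq 2$, and let $P$ be a solid
$(n+1)$-polygraph. We regard $F(P_{\leq n})$ as an object of $\Cat^n(\sSp)$ using
the constant functor $\Sp\to\sSp$, and form there the pushout
\[
\begin{tikzcd}
\coprod_{P_{n+1}}\Sigma^n(\partial\Delta^1)\arrow{r}\arrow{d}
  & F(P_{\leq n})\arrow{d}\\
\coprod_{P_{n+1}}\Sigma^n(\Delta^1)\arrow{r} & Y,
\end{tikzcd}
\]
where the top map picks out the pairs $(r^0,r^1)$. The functor $L$ is a morphism
of bases, and the induced functor $L_*\colon\Cat^n(\sSp)\to\Cat^{n+1}$ takes
$\Sigma^n(\partial\Delta^1)\to\Sigma^n(\Delta^1)$ to
$\partial D_{n+1}\to D_{n+1}$. So the pushout we want to compute is $L_*Y$.

Evaluation at $[m]$ is also a morphism of bases $\sSp\to\Sp$. The resulting
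object $Y_m$ of $\Cat^n$ is therefore a pushout as well. The set $(\Delta^1)_m$
is obtained from $(\partial\Delta^1)_m$ by adding the non-constant monotone maps
$\chi\colon[m]\to[1]$. As $\Sigma^n$ preserves pushouts, $Y_m$ is obtained from
$F(P_{\leq n})$ by attaching an $n$-cell $x_{r,\chi}$ parallel to $r^0$ and $r^1$
for each $r\in P_{n+1}$ and each such $\chi$. Adding these generators to
$P_{\leq n}$ gives a solid $n$-polygraph $P^{(m)}$. The inductive hypothesis,
applied to both $P_{\leq n}$ and $P^{(m)}$, now gives $Y_m\simeq F(P^{(m)})$.

Thus the cells of $Y$ of dimension less than $n$ form sets, and its $n$-cells
form a simplicial set $K$. An $m$-simplex of $K$ is an $n$-cell of
$F(P^\square)$ with a non-constant map $\chi\colon[m]\to[1]$ attached to each
hole. A simplicial operator $\theta$ commutes with the compositions and fixes
$F(P_{\leq n})$. It takes $x_{r,\chi}$ to $x_{r,\chi\theta}$ if $\chi\theta$ is
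non-constant, and to $r^\eps$ if $\chi\theta$ is constant with value $\eps$. This
is exactly the triangulation of the rewriting complex $Q(P)$, where each simplex
is listed under the smallest cube that contains it.

By Theorem~\ref{thm:npc} and Proposition~\ref{propn:cubecat}, the functor $L$
takes each union of components of $K$ to the nerve of an ordinary category. This
applies to the innermost hom objects of $Y$, so $L_*Y$ is strict. It is then also
the pushout in the full subcategory of strict $(n+1)$-categories, which is $F(P)$
by definition.
\end{proof}

\section{Semistrictification}\label{sec:units}

\subsection{Semicategories and Weak Units}\label{subsec:semi}

In this subsection we define the semistrict objects and explain how they are
compared with weak $n$-categories.

\begin{defn}
A \emph{$0$-semicategory} is a set. An \emph{$n$-semicategory} $X$ consists of a
set of objects, an $(n-1)$-semicategory $X(x,y)$ for each pair of objects, and
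strictly associative composition morphisms $X(x,y)\times X(y,z)\to X(x,z)$.
\end{defn}

Thus $X$ is a globular set with compositions $*_i$ of $k$-cells for $i<k\leq n$,
and these satisfy all the associativity and interchange equations of a strict
$n$-category.

Simpson asks for cells $e$ such that $ee$ is equivalent to $e$ and composition
with $e$ is an equivalence. As only cells of the same dimension can be composed,
$e$ acts on higher cells through its own iterated weak identities. We spell this
out as follows.

\begin{defn}\label{defn:units}
Let $X$ be an $n$-semicategory. Two $n$-cells are \emph{equivalent} if they are
equal. Suppose that equivalence of parallel $k$-cells has been defined for some
$k\geq 1$ and is compatible with the compositions. Let $h_kX$ be the semicategory
whose objects are the $(k-1)$-cells and whose arrows are the equivalence classes
of $k$-cells, composed by $*_{k-1}$. We require:
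\begin{enumerate}[(U1)]
\item $h_kX$ has identity arrows, and these are preserved by $*_i$ for $i<k-1$.
\end{enumerate}
A $k$-cell that represents an identity arrow is a \emph{weak identity}. Two
$(k-1)$-cells are \emph{equivalent} if they are isomorphic in $h_kX$; by (U1) and
interchange this is again compatible with the compositions. We say that $X$
\emph{has weak units} if (U1) holds for $k=n,\dots,1$, and moreover:
\begin{enumerate}[(U1),start=2]
\item Let $e_k$ be a weak identity of a $(k-1)$-cell $x$, and let $e_{j+1}$ be a
weak identity of $e_j$ for $k\leq j<n$. If $a,b$ are parallel $j$-cells with
$(k-1)$-target $x$, then $c\mapsto c*_{k-1}e_{j+1}$ is a bijection from the
classes of cells $a\to b$ to the classes of cells
$a*_{k-1}e_j\to b*_{k-1}e_j$. The same holds for composition on the other side.
\end{enumerate}
\end{defn}

For $\C\in\Cat^n$, let $N\C$ be the $n$-fold semisimplicial space obtained from
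the $n$-fold Segal space of $\C$ by forgetting all degeneracies. This is the
underlying non-unital structure of $\C$, with all its coherences. An
$n$-semicategory $X$ also has an $n$-fold semisimplicial nerve $NX$, given in
degree $k$ of the first variable by the nerve of the $(n-1)$-semicategory
\[ X_k:=\coprod_{x_0,\dots,x_k}X(x_0,x_1)\times\cdots\times X(x_{k-1},x_k). \]
A map $f\colon NX\to N\C$ takes cells to cells, and induces maps
$NX(x,y)\to N\C(fx,fy)$.

\begin{defn}\label{defn:equiv}
An \emph{equivalence} from an $n$-semicategory $X$ to a weak $n$-category $\C$ is
a map $f\colon NX\to N\C$ with the following property. For $n=0$ it is a
bijection. For $n>0$, every object of $\C$ is equivalent to one in the image of
$f$, and each induced map from $X(x,y)$ to $\C(fx,fy)$ is an equivalence.
\end{defn}

\begin{lemma}\label{lem:units}
If $f$ is an equivalence from $X$ to $\C$, then $X$ has weak units. A cell
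$e\colon x\to x$ is a weak identity if and only if $fe$ is equivalent to the
identity of $fx$.
\end{lemma}
\begin{proof}
We show by downward induction on $k$ that the classes of $k$-cells $s\to t$ in $X$
correspond bijectively to the components of the space of $k$-cells $fs\to ft$ in
$\C$. For $k=n$ this holds by definition. Suppose it holds for $k$. Since $f$
respects composition, the hom sets and the composition of $h_kX$ are those of the
homotopy categories of the iterated hom objects of $\C$. This gives (U1) and the
description of the weak identity $k$-cells. By completeness of $\C$, it also
shows that two parallel $(k-1)$-cells are equivalent if and only if their images
lie in the same component. Every component is reached because $f$ is an
equivalence, so the induction continues.

For (U2), let $\mathcal{H}$ be the hom object of endomorphisms of $fx$. Composing
with any cell $\gamma\colon D_{j+1-k}\to\mathcal{H}$, with source $\gamma^0$ and
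target $\gamma^1$, gives a map from the space of cells $fa\to fb$ to the space of
cells $fa*_{k-1}\gamma^0\to fb*_{k-1}\gamma^1$. Whether this map is an
equivalence depends only on the homotopy class of $\gamma$, and it is one when
$\gamma$ is constant at $\id_{fx}$. Each of $fe_{j+1},\dots,fe_k$ is equivalent to
an identity, so $\gamma=fe_{j+1}$ is homotopic to this constant cell. Passing to
components gives (U2), and the other side is treated in the same way.
\end{proof}

We next show that $\C$ can be recovered from $X$. This is not needed to construct
semistrict models, but it justifies Definition~\ref{defn:equiv}. If $X$ has weak
units and $\E$ is an $(\infty,n)$-category, we call a map $NX\to N\E$
\emph{unital} if it takes weak identities to invertible cells.

\begin{propn}\label{propn:recover}
Let $f$ be an equivalence from $X$ to $\C$. For every $(\infty,n)$-category $\E$,
composition with $f$ identifies $\Map(\C,\E)$ with the space of unital maps
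$NX\to N\E$. In particular, $\C$ is determined up to equivalence by $X$.
\end{propn}

We use Haugseng's theorem on quasi-units~\cite{Hau21}, which extends a result of
Harpaz~\cite{Har}, in the following form. Let $A$ and $B$ be category objects in
an $\infty$-category with finite limits. Then $\Map(A,B)$ is equivalent to the
space of those semisimplicial maps $g\colon A\to B$ for which $g_1s_0$ and
$s_0g_0$ are homotopic as maps $A_0\to B_1$ over $B_0\times B_0$.

\begin{proof}
The case $n=0$ is clear. For $n>0$ we view $\C$ and $\E$ as category objects in
$(\infty,n-1)$-categories. Let $\C'$ be the pullback of $\C$ to the set of
objects of $X$, so that
\[ \C'_k\simeq\coprod_{x_0,\dots,x_k}
   \C(fx_0,fx_1)\times\cdots\times\C(fx_{k-1},fx_k). \]
The map $\C'\to\C$ is fully faithful and essentially surjective, and $\E$ is
complete, so $\Map(\C,\E)\simeq\Map(\C',\E)$ by \cite[\S5.6]{GH}.

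The map $f$ gives equivalences from $X_k$ to $\C'_k$ that are compatible with the
face maps. By Lemma~\ref{lem:units}, the face maps of $X$ therefore preserve weak
identities. By induction, $\Map(\C'_k,\E_l)$ is the space of unital maps
$NX_k\to N\E_l$, naturally in $k$ and $l$. Taking ends, we identify the
semisimplicial maps $\C'\to\E$ with the maps $NX\to N\E$ that are unital in each
degree $k$. By the Segal condition, these are the maps that take weak identities
of dimension at least $2$ to invertible cells.

Since $\C'_0$ is a set, a semisimplicial map $g\colon\C'\to\E$ satisfies the
condition in Haugseng's theorem if and only if $g(\id_x)\simeq\id_{gx}$ for every
object $x$. As $g(\id_x)$ is idempotent up to equivalence, this holds if and only
if it is invertible. This is the remaining condition, on weak identities of
dimension $1$.
\end{proof}

\subsection{Semistrict Models of Weak 4-Categories}

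We are now in a position to prove the main theorem.

\begin{thm}\label{thm:main}
For every small weak $4$-category $\C$ there is a $4$-semicategory $X$ with weak
units and an equivalence from $X$ to $\C$. Moreover, $X$ can be chosen to be a
semicategory enriched in semicategories enriched in strict $2$-categories.
\end{thm}

We first approximate $\C$ up to dimension $3$, and then supply the $4$-cells.

\begin{lemma}\label{lem:approx}
For every $\mathcal{B}\in\Cat^3$ there is a solid $3$-polygraph $P$ and a map
$\phi\colon F(P)\to\mathcal{B}$ such that:
\begin{enumerate}[(i)]
\item $\phi$ reaches every component of the space of objects of $\mathcal{B}$;
\item for parallel solid $k$-cells $s,t$ with $0\leq k\leq 2$, every component of
the space of $(k+1)$-cells $\phi s\to\phi t$ contains the image of a generator
$s\to t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P_0$ consist of one point from each component of the space of objects.
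Suppose we have defined a solid $k$-polygraph $P_{\leq k}$ and
$\phi\colon F(P_{\leq k})\to\mathcal{B}$, where $k\leq 2$. For each pair $s,t$ of
parallel solid $k$-cells and each component of the space of cells
$\phi s\to\phi t$, we add a generator $s\to t$ and choose a cell in that
component. This gives a solid $(k+1)$-polygraph. By Theorem~\ref{thm:pasting},
the chosen cells determine an extension of $\phi$ to $F(P_{\leq k+1})$.
\end{proof}

The functor $\Seg\to\Sp$ that takes the space of objects is a morphism of bases.
Its right adjoint takes a space to the Segal space with these objects and
contractible mapping spaces. By (E2) we get an adjunction
\[ U:\Cat^4\rightleftarrows\Cat^3:R, \]
where $U$ discards the $4$-cells, and $R$ inserts a unique $4$-cell between any
two parallel $3$-cells. Neither functor changes the spaces of $k$-cells for
$k\leq 3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
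Choose $\phi\colon F(P)\to U\C$ as in Lemma~\ref{lem:approx}, and form the
pullback
\[
\begin{tikzcd}
\mathcal{D}\arrow{r}\arrow{d} & \C\arrow{d}\\
RF(P)\arrow{r}{R\phi} & RU\C
\end{tikzcd}
\]
in $\Cat^4$. Spaces of cells are corepresentable, so they are computed by
pullbacks. For $k\leq 3$ the $k$-cells of $\mathcal{D}$ are thus those of $F(P)$.
The $4$-cells between two parallel $3$-cells $s,t$ of $\mathcal{D}$ are the
$4$-cells $\phi s\to\phi t$ of $\C$, and these form a set because $\C$ is a weak
$4$-category. Hence $\mathcal{D}$ is a strict $4$-category.

Let $X\subseteq\mathcal{D}$ consist of the solid cells of dimension at most $2$,
together with all the $3$-cells and $4$-cells whose $2$-source and $2$-target are
solid. This is closed under sources, targets, and composites of cells of the same
dimension, so it is a $4$-semicategory. For parallel solid $1$-cells $u$ and $v$,
the hom object $X(u,v)$ is the full sub-$2$-category of $\mathcal{D}(u,v)$ on the
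solid $2$-cells, and the compositions $*_0$ and $*_1$ are strict $2$-functors.
Thus $X$ has the form stated in the theorem.

Let $f$ be the composite $NX\to N\mathcal{D}\to N\C$. Every generator of $P$
belongs to $X$, so by Lemma~\ref{lem:approx} the map $f$ is essentially
surjective on objects, and on $k$-cells with any given boundary in $X$ for
$1\leq k\leq 3$. It is bijective on $4$-cells with a given boundary by the
construction of $\mathcal{D}$. Hence $f$ is an equivalence, and $X$ has weak
units by Lemma~\ref{lem:units}.
\end{proof}

\begin{cor}
Every homotopy $4$-type is equivalent to a $4$-semicategory $X$ with weak units
for which all the categories $h_kX$ are groupoids.
\end{cor}
\begin{proof}
A $4$-type is a weak $4$-category all of whose cells are invertible. We apply
Theorem~\ref{thm:main} and the description of $h_kX$ from the proof of
Lemma~\ref{lem:units}.
\end{proof}

\begin{thebibliography}{HORR}

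\bibitem[Cam]{Cam} T.~Campion, \emph{An $(\infty,n)$-categorical pasting
theorem}, arXiv:2311.00200.

\bibitem[Cha]{Cha} C.~Chanavat, \emph{A strengthened $(\infty,n)$-categorical
pasting theorem}, preprint.

\bibitem[CH]{CH} C.~Chanavat and A.~Hadzihasanovic, \emph{Semi-strictification
of $(\infty,n)$-categories}, preprint, 2025.

\bibitem[Che]{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in
Appl. Math. 24 (2000).

\bibitem[Far]{Far} D.~Farley, \emph{Finiteness and CAT(0) properties of diagram
groups}, Topology 42 (2003).

\bibitem[For]{For} S.~Forest, \emph{Unifying notions of pasting diagrams},
Higher Structures 6 (2022).

\bibitem[GH]{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories
via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).

\bibitem[GPS]{GPS} R.~Gordon, A.~J. Power and R.~Street, \emph{Coherence for
tricategories}, Mem. Amer. Math. Soc. 117 (1995).

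\bibitem[GM]{GM} \'E.~Goubault and S.~Mimram, \emph{Directed homotopy in
non-positively curved spaces}, Log. Methods Comput. Sci. 16 (2020).

\bibitem[HORR]{HORR} P.~Hackney, V.~Ozornova, E.~Riehl and M.~Rovelli, \emph{An
$(\infty,2)$-categorical pasting theorem}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[Har]{Har} Y.~Harpaz, \emph{Quasi-unital $\infty$-categories}, Algebr.
Geom. Topol. 15 (2015).

\bibitem[Hau15]{Hau15} R.~Haugseng, \emph{Rectification of enriched
$\infty$-categories}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Hau21]{Hau21} R.~Haugseng, \emph{Segal spaces, spans, and
semicategories}, Proc. Amer. Math. Soc. 149 (2021).

\bibitem[Hau23]{Hau23} R.~Haugseng, \emph{On the tensor product of enriched
$\infty$-categories}, preprint, 2023.

\bibitem[Hen18]{Hen18} S.~Henry, \emph{Regular polygraphs and the Simpson
conjecture}, arXiv:1807.02627.

\bibitem[Hen19]{Hen19} S.~Henry, \emph{Non-unital polygraphs form a presheaf
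category}, Higher Structures 3 (2019).

\bibitem[JK]{JK} A.~Joyal and J.~Kock, \emph{Weak units and homotopy $3$-types},
Contemp. Math. 431 (2007).

\bibitem[JS]{JS} A.~Joyal and R.~Street, \emph{The geometry of tensor calculus,
I}, Adv. Math. 88 (1991).

\bibitem[JT]{JT} A.~Joyal and M.~Tierney, \emph{Quasi-categories vs Segal
spaces}, Contemp. Math. 431 (2007).

\bibitem[KV]{KV} M.~Kapranov and V.~Voevodsky, \emph{$\infty$-groupoids and
homotopy types}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. 32 (1991).

\bibitem[KR]{KR} D.~Kelly and I.~Rival, \emph{Planar lattices}, Canad. J. Math.
27 (1975).

\bibitem[Koc]{Koc} J.~Kock, \emph{Weak identity arrows in higher categories},
Int. Math. Res. Pap. (2006).

\bibitem[Lea]{Lea} I.~Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6
(2013).

\bibitem[NR]{NR} G.~Niblo and L.~Reeves, \emph{The geometry of cube complexes
and the complexity of their fundamental groups}, Topology 37 (1998).

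\bibitem[Pow]{Pow} A.~J. Power, \emph{A $2$-categorical pasting theorem},
J. Algebra 129 (1990).

\bibitem[Rez]{Rez} C.~Rezk, \emph{A model for the homotopy theory of homotopy
theory}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[Sag]{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively
curved cube complexes}, Proc. London Math. Soc. 71 (1995).

\bibitem[Sim]{Sim} C.~Simpson, \emph{Homotopy types of strict $3$-groupoids},
arXiv:math/9810059.

\bibitem[Str]{Str} R.~Street, \emph{Categorical structures}, Handbook of
Algebra, vol.~1, North-Holland, 1996.

\end{thebibliography}

\end{document}
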